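\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[teor]{Assumption}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\teta}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform bounds for nonlocal phase-field systems\\ by a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the heat equation coupled with a nonlocal ODE for an
order parameter. Grasselli and Schimperna proved that this system is well
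posed in the energy space, that its solutions become uniformly bounded and,
for singular potentials, that they separate from the pure phases. We give a
short proof of these results which treats smooth and singular potentials
together. It needs no approximation of the potential, no compactness and no
iteration of exponents. The main step is one $L^2$ estimate for the part of
the order parameter lying outside a shrinking interval. The smoothing
assumption on the nonlocal operator turns out to be unnecessary. The
finite-dimensional global attractor is recovered as well.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B41, 35B45, 35Q79, 37L30, 80A22.

\section{Introduction}

In Caginalp's model of phase transitions \cite{C}, a material filling a
bounded domain $\Omega\subset\RR^d$, $d\le3$, is described by its relative
temperature $\teta$ and by an order parameter $\chi$. When interactions
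are represented by an even kernel $K$ instead of a gradient term, the
equations become
\begin{align}
 \label{in1} &\teta_t+\chi_t-\Delta\teta=0,\\
 \label{in2} &\chi_t-K*\chi+a(x)\chi+W'(\chi)=\teta,
\end{align}
where $a$ is bounded and the convolution is taken over $\Omega$. We impose
$\teta=0$ on $\partial\Omega$. The potential $W$ may be \emph{smooth}, like
$(r^2-1)^2$, or \emph{singular}, like
\[
 W(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-\gamma r^2 .
\]

For smooth potentials, well-posedness and long-time behavior were studied in
\cite{BHZ,FIRP}. Singular potentials that are unbounded at $\pm1$ were
considered in \cite{GPS}, and for these Grasselli \cite{G} constructed a
finite-dimensional global attractor. The closest work to ours is that of
Grasselli and Schimperna \cite{GS}, who covered smooth and general singular
potentials for all data of finite energy. Their main results
\cite[Thms.~2.3 and~2.4]{GS} give existence, uniqueness, eventual $L^\infty$
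bounds independent of the data and, in the singular case, separation from
the pure phases.

The proof in \cite{GS} runs through a finite iteration of $L^p$ estimates for
$\chi$, a Moser iteration for $\teta$, a second iteration for $\chi$, and an
ODE comparison. The comparison requires the nonlocal term to be bounded
beforehand, so the nonlocal operator is assumed to map some $L^{p_*}$,
$p_*<\infty$, into $L^\infty$ (see \cite[Rem.~3.1]{GS}). Singular potentials
need, in addition, a regularization, an identification of weak limits, a
further iteration and a second comparison.

We replace this with one argument for both kinds of potential. In terms of
the enthalpy $\teta+\chi$, the system is a gradient flow in
$H^{-1}\times L^2$. This gives well-posedness, and comparing a solution with
its time translates bounds $\chi_t$ in $L^\infty(L^2)$. Since $d\le 3$,
Duhamel's formula then bounds $\teta$. Finally, we split $\chi$ into its
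truncation to a shrinking interval and an excess $w$. The nonlocal operator
is estimated in $L^\infty$ on the truncation and in $L^2$ on the excess.
Gronwall's lemma gives $w=0$, which yields boundedness and separation at once.

The tools are classical. The subdifferential approach to phase relaxation
is due to Damlamian, Kenmochi and Sato \cite{DKS}, and the use of time
translates is standard for monotone equations \cite{Br}. Testing with an
excess is Stampacchia's method \cite{St}. Barriers that blow up at the
initial time are a familiar device for superlinear absorption (see, e.g.,
\cite{P}), and one underlies the ODE comparison in \cite{GS}. Our
contribution is the way these are combined, in particular
Lemma~\ref{lem:trunc}, which needs neither a sign condition nor a smoothing
property of the nonlocal operator. No result of \cite{FIRP,G,GS} is used.

Section~\ref{sec:main} contains the assumptions and the two main statements,
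which are proved in Sections~\ref{sec:wp} and~\ref{sec:reg}.
Section~\ref{sec:attr} applies them to the global attractor.

\section{Well-posedness and regularization results}
\label{sec:main}

Let $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. We give
$V:=H^1_0(\Omega)$ the norm $\|\nabla\cdot\|$ and write $A:V\to V'$ for
$-\Delta$. The scalar product of $V'$ is
$(\xi,\eta)_*:=\langle\xi,A^{-1}\eta\rangle$, with norm $\|\cdot\|_*$.
As in \cite{GS}, we consider the following generalization of
\eqref{in1}--\eqref{in2}:
\begin{align}
 \label{heat} &\teta_t+\chi_t+A\teta=0 \quad\text{in }V',\\
 \label{phase} &\chi_t+f_0(\chi)+B\chi=\teta \quad\text{in }H,
   \qquad B\chi:=J[\chi]-\lambda\chi,\\
 \label{init} &\teta(0)=\teta_0,\qquad \chi(0)=\chi_0 .
\end{align}
Here $\lambda\in L^\infty(\Omega)$, and $J$ is a self-adjoint operator on $H$
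with $\|J[v]\|_p\le L\|v\|_p$ for $p=2$ and $p=\infty$. Thus $B$ is
self-adjoint and, with $b:=L+\|\lambda\|_\infty$,
\begin{equation}\label{B}
 \|Bv\|\le b\|v\|,\qquad \|Bv\|_\infty\le b\|v\|_\infty .
\end{equation}

\begin{assu}\label{ass}
The function $f_0$ is continuous and nondecreasing on an open interval
$I\ni0$, with $f_0(0)=0$ and $f_0(I)=\RR$. For some $\epsilon,\kappa_f>0$ and
$c_f\ge0$,
\begin{equation}\label{growth}
 |f_0(r)|\ge\kappa_f|r|^{1+\epsilon}-c_f\qquad\forall\,r\in I .
\end{equation}
\end{assu}

This covers both classes of \cite{GS}. For \emph{smooth} potentials,
$I=\RR$ and one assumes \eqref{growth} together with
$|f_0(r)|\le C_f(|r|^{1+\epsilon}+1)$. For \emph{singular} potentials, $I$ is
bounded and $|f_0|\to\infty$ at its endpoints, so \eqref{growth} holds
trivially for large $c_f$.

Put $F_0(r):=\int_0^rf_0\in[0,+\infty]$ for $r\in\overline I$, and
$F_0:=+\infty$ elsewhere. This function is convex and lower semicontinuous.
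Since $f_0$ is onto, $F_0$ has no subgradient at a finite endpoint of $I$, so
\begin{equation}\label{subF}
 \eta\in\partial F_0(r)\iff r\in I\ \text{ and }\ \eta=f_0(r).
\end{equation}
The energy space and the energy are
\begin{gather*}
 \calX:=\{(\teta,\chi)\in H\times H:\ F_0(\chi)\in L^1(\Omega)\},\\
 \calE(\teta,\chi):=\frac12\|\teta\|^2+\io F_0(\chi)+\frac12(B\chi,\chi).
\end{gather*}
For smooth potentials, $\calX=H\times L^{2+\epsilon}(\Omega)$. For the
logarithmic potential, $\calX$ contains the pure states.

\begin{teor}\label{teo:wp}
Assume that $B$ is self-adjoint, and that \eqref{B} and
Assumption~\ref{ass} hold. For every $(\teta_0,\chi_0)\in\calX$, problem
\eqref{heat}--\eqref{init} has exactly one solution such that $\chi\in I$
a.e.\ and, for all $T>0$,
\begin{equation}\label{class}
 \teta\in H^1(0,T;V')\cap L^2(0,T;V),\qquad \chi\in H^1(0,T;H).
\end{equation}
This solution also satisfies
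\begin{equation}\label{more}
 \teta\in C^0([0,T];H),\quad F_0(\chi)\in L^\infty(0,T;L^1(\Omega)),\quad
 f_0(\chi)\in L^2(0,T;H).
\end{equation}
\end{teor}

\begin{teor}\label{teo:reg}
Under the same assumptions, let $\EE_0:=\calE(\teta_0,\chi_0)$. There are
$\nu>0$ and, for each $\tau>0$, a constant $C_\tau$, all independent of the
initial data, such that for every $t\ge\tau$ we have $\chi(t)\in I$ a.e.\ and
\begin{multline}\label{main}
 \|A^{3/4}\teta(t)\|+\|\teta(t)\|_\infty+\|\chi(t)\|_\infty
 +\|\chi_t(t)\|_\infty+\|f_0(\chi(t))\|_\infty\\
 \le C_\tau\big(1+|\EE_0|e^{-\nu t}\big)^{1/2}.
\end{multline}
\end{teor}

\begin{osse}
These statements contain \cite[Thms.~2.3 and~2.4]{GS}. Indeed, \eqref{more}
and \eqref{growth} give $\chi\in L^\infty(0,T;L^{2+\epsilon}(\Omega))$. For
\[
 t\ge T_0:=1+\nu^{-1}\log(1+|\EE_0|),
\]
the left-hand side of \eqref{main} is at most $\sqrt2\,C_1$. Hence $\teta$,
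$\chi$, $\chi_t$ and $f(\cdot,\chi):=f_0(\chi)-\lambda\chi$ are bounded in
$L^\infty(\Omega)$ for $t\ge T_0$ by a constant independent of $\EE_0$. As
$\tau$ is arbitrary, we also get the instantaneous separation stated in
\cite[Rem.~4.2]{GS}. We do not assume that $J$ is compact or that it maps
some $L^{p_*}$ into $L^\infty$. In particular, every even kernel
$K\in L^1(\RR^d)$ is admissible in \eqref{in2}.
\end{osse}

Below, $c$ denotes positive constants that depend only on $\Omega$, $f_0$
and $b$, and a subscript indicates a further dependence.

\section{Proof of Theorem~\ref{teo:wp}}
\label{sec:wp}

We use the variable $z=(u,\chi)$, where $u:=\teta+\chi$, in the Hilbert space
$\calH:=V'\times H$ with norm $|z|^2:=\|u\|_*^2+\|\chi\|^2$.

\medskip\noindent{\bf Uniqueness.}
Let $(\teta,\chi)$ be the difference of two solutions in the class
\eqref{class}. Test the difference of the equations \eqref{heat} by
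$A^{-1}u$, and that of the equations \eqref{phase} by $\chi$. In the sum, the
terms $(\teta,\chi)$ cancel. Since $f_0$ is monotone, we obtain
\begin{equation}\label{diff}
 \frac12\ddt|z|^2+\|\teta\|^2+(B\chi,\chi)\le0 .
\end{equation}
Therefore
\begin{equation}\label{lip}
 |z(t)|\le e^{b(t-s)}|z(s)|\qquad\text{for }0\le s\le t,
\end{equation}
and uniqueness follows.

\medskip\noindent{\bf Existence.}
We recall the basic existence theorem for gradient flows
\cite[Thm.~3.6 and Prop.~3.12]{Br}. \emph{Let $\Phi:\calH\to[0,+\infty]$ be
convex and lower semicontinuous on a Hilbert space, let
$\calB:\calH\to\calH$ be Lipschitz, and let $\Phi(z_0)<\infty$. Then there is
a function $z$, in $H^1(0,T;\calH)$ for every $T$, with $z(0)=z_0$ and
$-z'-\calB z\in\partial\Phi(z)$ a.e. Moreover, $\Phi(z)$ is absolutely
continuous on $[0,T]$, with derivative $-(z'+\calB z,z')_\calH$.}

We apply it with $z_0:=(\teta_0+\chi_0,\chi_0)$, $\calB(u,\chi):=(0,B\chi)$ and
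\[
 \Phi(u,\chi):=\frac12\|u-\chi\|^2+\io F_0(\chi),
\]
where $\Phi:=+\infty$ if $u\notin H$. This functional is convex. It is lower
semicontinuous by weak compactness of balls in $H$ and by Fatou's lemma.

Let $(\xi,\eta)\in\partial\Phi(u,\chi)$, put $\teta:=u-\chi$, and let
$v\in H$. The subgradient inequality for the increments $(sv,0)$, $s\in\RR$,
gives $(\teta,v)=(\xi,v)_*=(A^{-1}\xi,v)$. So $\teta\in V$ and $\xi=A\teta$.
For the increment $(v,v)$ it gives
\[
 \io\big(F_0(\chi+v)-F_0(\chi)\big)\ge(\teta+\eta,v).
\]
Taking $v=(r-\chi)1_E$, with $r\in I$ rational and $E$ measurable, we see
that $\teta+\eta\in\partial F_0(\chi)$ a.e. By \eqref{subF}, $\chi\in I$ and
$\eta=f_0(\chi)-\teta$ a.e.

Thus the abstract solution solves \eqref{heat}--\eqref{init}. It satisfies
\eqref{class}, because $\teta=u-\chi=-A^{-1}u_t$. The first property in
\eqref{more} follows from \eqref{class}, the second from the continuity of
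$\Phi(z)$, and the third from \eqref{phase}. \qed

\medskip
Since $\calE=\Phi+\frac12(B\chi,\chi)$ and $B$ is self-adjoint, we have also
shown that $\calE(t):=\calE(\teta(t),\chi(t))$ is locally absolutely
continuous, with
\begin{equation}\label{energy}
 \calE'=-D,\qquad D:=|z'|^2=\|\nabla\teta\|^2+\|\chi_t\|^2 .
\end{equation}

\section{Proof of Theorem~\ref{teo:reg}}
\label{sec:reg}

We may assume that $\tau\le1$.

\medskip\noindent{\bf Decay of the energy.}
Let $G:=\io F_0(\chi)$. By \eqref{growth}, $\|\chi\|^2\le\delta G+c_\delta$
for every $\delta>0$. Hence
\begin{equation}\label{coerc}
 \tfrac12\big(\|\teta\|^2+G\big)-c\le\calE\le\tfrac32\big(\|\teta\|^2+G\big)+c .
\end{equation}
Using $F_0(r)\le f_0(r)r$, equation \eqref{phase} and Poincar\'e's
inequality, we get
\[
 G\le(\teta-\chi_t-B\chi,\chi)\le cD+c\|\chi\|^2\le cD+\tfrac12G+c .
\]
It follows that $\nu\calE\le1+D$ for some $\nu>0$ independent of the data.
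By \eqref{energy}, $\calE'+\nu\calE\le1$, so
\begin{equation}\label{decay}
 \calE(t)\le\EE_0e^{-\nu t}+\nu^{-1}.
\end{equation}
Put $N(t):=(1+|\EE_0|e^{-\nu t})^{1/2}$, and note that $N(s)\le cN(t)$
whenever $|t-s|\le1$. From \eqref{energy}--\eqref{decay},
\begin{equation}\label{intD}
 \|\teta(t)\|^2+\int_t^\infty D\le cN(t)^2\qquad\forall\,t\ge0 .
\end{equation}

\medskip\noindent{\bf Bound for $\teta$.}
Apply \eqref{lip} to the solutions $z(\cdot+h)$ and $z$, divide by $h$, and
let $h\searrow0$. This gives $D(t)\le e^{2b(t-s)}D(s)$ for a.e.\ $s<t$.
Averaging over $s\in(t-\tau,t)$ and using \eqref{intD}, we find
\begin{equation}\label{chit}
 \|\chi_t(t)\|\le D(t)^{1/2}\le c_\tau N(t)\qquad\text{for a.e. }t\ge\tau .
\end{equation}
For $0<s\le1$ and $v\in H$ we have
\[
 \|e^{-sA}v\|_\infty+\|A^{3/4}e^{-sA}v\|\le 2s^{-3/4}\|v\| .
\]
Indeed, the Dirichlet heat kernel is dominated by the Gaussian kernel
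\cite{D}, whose $L^2$ norm is $(8\pi s)^{-d/4}\le s^{-3/4}$. The second term
is estimated by the spectral theorem. Since $s^{-3/4}$ is integrable at $0$,
Duhamel's formula
\[
 \teta(t)=e^{-\tau A}\teta(t-\tau)-\int_0^\tau e^{-sA}\chi_t(t-s)\,\mathrm ds,
\]
together with \eqref{intD} and \eqref{chit}, yields
\begin{equation}\label{tetainf}
 \|\teta(t)\|_\infty+\|A^{3/4}\teta(t)\|\le c_\tau N(t)\qquad\forall\,t\ge2\tau .
\end{equation}

\medskip\noindent{\bf Bound for $\chi$ and separation.}
Both come from the next lemma. Its conclusion does not depend on $\chi(0)$.

\begin{lemm}\label{lem:trunc}
Let $\chi\in H^1(0,\tau;H)$ take values in $I$ a.e.\ and satisfy
\[
 |\chi_t+f_0(\chi)+B\chi|\le\Theta\qquad\text{a.e.\ in }(0,\tau)\times\Omega .
\]
Then $\chi(\tau)\in I$ and $|f_0(\chi(\tau))|\le 4\Theta+c_\tau$ a.e.\ in $\Omega$.
\end{lemm}

\begin{proof}
Let $M>0$, to be chosen later. By Assumption~\ref{ass}, the set
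$\{r\in I:|f_0(r)|\le M\}$ is a compact interval $[\alpha,\beta]\subset I$
containing $0$, and $m:=\max\{-\alpha,\beta\}$ satisfies
$\kappa_fm^{1+\epsilon}\le M+c_f$. Define
\[
 \rho(t):=t^{-2/\epsilon}-\tau^{-2/\epsilon},\qquad
 w:=(\chi-\beta-\rho)^+-(\alpha-\rho-\chi)^+\qquad(0<t\le\tau).
\]
Then $\chi-w$ is the truncation of $\chi$ to $[\alpha-\rho,\beta+\rho]$, an
interval that shrinks from $\RR$ to $[\alpha,\beta]$. By \eqref{B},
\[
 \|B(\chi-w)\|_\infty\le b(m+\rho),\qquad |(Bw,w)|\le b\|w\|^2 .
\]
Where $w\ne0$, the numbers $w$ and $f_0(\chi)$ have the same sign,
$|f_0(\chi)|>M$, and $|\chi|>\rho$. Averaging the lower bound $M$ with the one
given by \eqref{growth}, we get
\[
 f_0(\chi)\,w\ge\tfrac12\big(M+\kappa_f\rho^{1+\epsilon}-c_f\big)|w| .
\]
Now $w^2/2$ is a $C^1$ function of $(\chi,\rho)$ with Lipschitz gradient
$(w,-|w|)$. The chain rule and the estimates above therefore give, a.e.\ in
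$(0,\tau)$,
\begin{equation}\label{key}
 \frac12\ddt\|w\|^2=(\chi_t,w)+|\rho'|\,\|w\|_1\le b\|w\|^2+R\,\|w\|_1,
\end{equation}
where
\[
 R:=\Theta+b(m+\rho)+|\rho'|-\tfrac12\big(M+\kappa_f\rho^{1+\epsilon}-c_f\big).
\]
Since $|\rho'|=\frac2\epsilon(\rho+\tau^{-2/\epsilon})^{1+\epsilon/2}$,
Young's inequality yields
\[
 b\rho+|\rho'|\le\tfrac12\kappa_f\rho^{1+\epsilon}+c_\tau,\qquad
 bm\le\tfrac14M+c,
\]
with constants independent of $M$. Thus $R\le\Theta+c_\tau-M/4$. We choose
$M:=4(\Theta+c_\tau)$, so that $R\le0$.

By \eqref{key}, $\|w(\tau)\|\le e^{b\tau}\|w(s)\|$ for $0<s<\tau$. On the
other hand,
\[
 |w(s)|\le\big(|\chi(s)|-\rho(s)\big)^+
 \le|\chi(s)-\chi(0)|+\big(|\chi(0)|-\rho(s)\big)^+ .
\]
The right-hand side tends to $0$ in $H$ as $s\searrow0$, because
$\chi\in C^0([0,\tau];H)$ and $\rho(s)\to\infty$. Hence $w(\tau)=0$. As
$\rho(\tau)=0$, this means that $\chi(\tau)\in[\alpha,\beta]$ a.e.
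\end{proof}

For $t\ge3\tau$, apply the lemma on $(t-\tau,t)$. By \eqref{phase} and
\eqref{tetainf}, we can take $\Theta=c_\tau N(t)$. We obtain $\chi(t)\in I$
a.e.\ and
\[
 \|f_0(\chi(t))\|_\infty\le c_\tau N(t)\qquad\forall\,t\ge3\tau .
\]
The bound for $\chi$ follows from \eqref{growth}, and the bound for $\chi_t$
from \eqref{phase} and \eqref{B}. The latter holds for every $t\ge3\tau$, not
just almost every $t$. Indeed, $\chi$ stays in a compact subinterval of $I$
for these times, so $f_0(\chi)$, and hence $\chi_t$, is continuous with values
in $H$. Replacing $\tau$ by $\tau/3$ gives \eqref{main}. \qed

\section{Global attractors}
\label{sec:attr}

Let $S(t)$ be the solution semigroup on $\calX$. We call a subset of $\calX$
\emph{energy-bounded} if $\calE$ is bounded on it. The following theorem uses
the same additional hypotheses as \cite[Sec.~5]{GS}. The finite-rank
splitting of $J$ in its proof is taken from \cite{G}. The covering argument
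goes back to Ladyzhenskaya \cite{La} (see also \cite{Ch}).

\begin{teor}\label{teo:attr}
In addition to the assumptions of Theorem~\ref{teo:wp}, let $f_0\in C^1(I)$,
let $J$ be compact on $H$, and let $\lambda\le-\mu$ a.e.\ for some $\mu>0$.
Then there is an energy-bounded set $\calA$, with $S(t)\calA=\calA$ for all
$t\ge0$, which attracts every energy-bounded set in the metric of
$V\times H$. In this metric $\calA$ is compact, connected, and of finite
fractal dimension.
\end{teor}

\begin{proof}
We first work in the metric of $\calH$, in which $S(t)$ is Lipschitz by
\eqref{lip}. Constants may now depend on $J$ and $\mu$. The set
$Y:=\{\calE\le1+\nu^{-1}\}$ is closed and bounded in $\calH$, by lower
semicontinuity and \eqref{coerc}. By \eqref{energy} and \eqref{decay}, it is
positively invariant and absorbs all energy-bounded sets.

\smallskip\noindent{\bf Difference estimate.}
Let $(\teta,\chi)$ be the difference of two solutions starting in $Y$. Let
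$P$ be the orthogonal projector onto the span of the eigenvectors of $J$ with
eigenvalue at most $-\mu/2$. It has finite rank, and
$(B\chi,\chi)\ge\frac\mu2\|\chi\|^2-L\|P\chi\|^2$. Hence \eqref{diff} gives
\[
 \frac12\ddt|z|^2+\gamma|z|^2\le L\|P\chi\|^2
\]
for some $\gamma>0$. Fix $T>1$ with $e^{b-\gamma(T-1)}\le1/8$. Using
\eqref{lip} on $[0,1]$ and Gronwall's lemma on $[1,T]$, we get
\[
 |z(T)|\le\tfrac18|z(0)|+c\max_{1\le t\le T}\|P\chi(t)\| .
\]
By \eqref{main}, for $t\ge1$ both order parameters lie in a fixed compact
subinterval of $I$, on which $f_0$ is Lipschitz. So
$\|\chi_t\|\le\|\teta\|+c\|\chi\|$ for $t\ge1$, and
\eqref{diff}--\eqref{lip} imply $\int_1^T\|\chi_t\|^2\le c|z(0)|^2$. Therefore
\[
 \|\chi(t)-\chi(s)\|\le c|t-s|^{1/2}|z(0)|\qquad\forall\,s,t\in[1,T].
\]
For a sufficiently fine grid $t_1,\dots,t_k\in[1,T]$, independent of the two
solutions, it follows that
\begin{equation}\label{squeeze}
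 |z(T)|\le\tfrac14|z(0)|+c\max_{j}\|P\chi(t_j)\| .
\end{equation}

\smallskip\noindent{\bf Covering.}
The map sending an initial datum to the values $(P\chi(t_j))_{j\le k}$ of its
solution is Lipschitz, by \eqref{lip}, and its range lies in a fixed
finite-dimensional space. By scaling, there is thus an integer $Q$ with the
following property: every subset of $Y$ of diameter at most $r$ splits into
$Q$ pieces, on each of which the last term of \eqref{squeeze} is at most
$r/4$. The image of each piece under $S(T)$ has diameter at most $r/2$. By
induction,
\begin{equation}\label{cover}
 S(nT)Y\ \text{ is covered by $Q^n$ sets of diameter at most }\
 2^{-n}\operatorname{diam}Y .
\end{equation}
In particular, $S(t)$ is asymptotically compact on $Y$: if $y_i\in Y$ and
$s_i\to\infty$, then $S(s_i)y_i$ has a convergent subsequence.

An asymptotically compact semigroup of continuous maps on a bounded complete
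metric space has a compact, strictly invariant set that attracts the whole
space \cite[Sec.~2.3]{Ch}. Let $\calA\subset Y$ be this set. It attracts all
energy-bounded sets, because $Y$ absorbs them. Since $\calA\subset S(nT)Y$ for
every $n$, its fractal dimension is at most $\log_2Q$ by \eqref{cover}.

By \eqref{coerc}, $Y$ lies in a sublevel set $Z$ of $\Phi$, which is convex
and energy-bounded. The sets $S(t)Z$ are connected, contain $\calA$, and enter
every neighborhood of $\calA$. Hence the compact set $\calA$ is connected.

\smallskip\noindent{\bf Change of metric.}
By \eqref{main}, $\|A^{3/4}\teta\|$ is bounded on $S(1)Y$. The interpolation
inequality $\|\nabla v\|\le\|v\|_*^{1/5}\|A^{3/4}v\|^{4/5}$ then shows that, on
$S(1)Y$, the identity is $\frac15$-H\"older from the metric of $\calH$ to that
of $V\times H$. The set $S(1)Y$ contains $\calA$ and absorbs all
energy-bounded sets. So compactness, connectedness and attraction carry over
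to $V\times H$, where the dimension of $\calA$ is at most $5\log_2Q$.
\end{proof}

\begin{osse}
The phase spaces $X$ of \cite[Thms.~5.1 and~5.2]{GS} are energy-bounded,
positively invariant absorbing sets with the metric of $V\times H$. Any such
$X$ contains $\calA=S(t)\calA$ and is attracted by it. Thus $\calA$ is the
global attractor of $(X,S(t))$, and both of those theorems follow.
\end{osse}

\end{document}
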